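\documentclass[oneside,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Martingale cotype and the Littlewood-Paley-Stein inequality]{The optimal power of the martingale cotype constant in the Littlewood-Paley-Stein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{T_t\}_{t>0}$ be a symmetric diffusion semigroup and let $X$ be a Banach space of martingale cotype $q$, with constant $\sM$. The vector-valued Littlewood-Paley-Stein inequality says that for $1<p<\infty$
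$$\Big\|\Big(\int_0^\infty\Big\|t\frac{\partial}{\partial t}T_tf\Big\|_X^q\frac{dt}{t}\Big)^{\frac1q}\Big\|_p\le \sL\,\|f\|_{L_p(\Omega;X)}.$$
For subordinated Poisson semigroups, Xu showed that one can take $\sL$ proportional to $\sM$. We prove that for the semigroup itself the optimal order of $\sL$ is $\sM^q$, for all $p$ and $q$. The lower bound comes from a new $2$-uniformly convex norm on the functions on a cubic graph of large girth. The same example gives the optimal order of the angle in Pisier's analyticity theorem. For convolution semigroups on abelian groups and $p=q$ the optimal order is $\sM^{q/2}$. For every $q>2$ we answer in the negative Xu's question on a dimension-free linear bound for the Euclidean heat semigroup.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the price of passing from a martingale inequality to the corresponding inequality for a semigroup. Z.~Xu and H.~Zhang \cite{XZ} showed that the opposite passage is free. Every filtration generates a symmetric diffusion semigroup whose $g$-function is pointwise equivalent to the martingale square function, with constants that do not depend on the Banach space of values. We determine how much is lost, in terms of the geometry of that space, when one goes from martingales to semigroups.

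Let $(\Omega,\mathscr A,\mu)$ be a $\sigma$-finite measure space. Following Stein \cite{St}, a \emph{symmetric diffusion semigroup} is a semigroup $\{T_t\}_{t>0}$ of positivity preserving operators which are contractive on every $L_p(\Omega)$, selfadjoint and strongly continuous on $L_2(\Omega)$, and satisfy $T_t1=1$. We write $T_t=e^{-tA}$, $T_0=\mathrm{Id}$ and $\partial=\partial/\partial t$. We keep the same notation for the extension to $L_p(\Omega;X)$, where $X\neq\{0\}$ is a complex Banach space. The notation $a\lesssim b$ means $a\le Cb$ with $C$ absolute. Subscripts list the parameters on which $C$ may depend, and $\approx$ denotes a two-sided estimate.

Throughout, $1<p<\infty$ and $2\le q<\infty$. The \emph{martingale cotype $q$ constant} $\sM_q(X)\ge1$ is the least $c$ such that
$$\sum_{k\ge1}\E\|f_k-f_{k-1}\|_X^q\le c^q\sup_k\E\|f_k\|_X^q$$
for all finite $X$-valued martingales. Put
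$$G^T_q(f)=\Big(\int_0^\infty\|t\partial T_tf\|_X^q\,\frac{dt}{t}\Big)^{\frac1q},$$
and let $\sL^T_{q,p}(X)$ be the least $c$ such that $\|G_q^T(f)\|_p\le c\|f\|_{L_p(\Omega;X)}$ for all $f$. We also use the analyticity constant
$$\sA^T_q(X)=\sup_{t>0}\|t\partial T_t\|_{L_q(\Omega;X)\to L_q(\Omega;X)}.$$

Assume $\sM_q(X)<\infty$. Then $\sA_q^T(X)$ is finite by a theorem of Pisier \cite{Pi}; see also \cite{Xu2}. The constant $\sL^P_{q,p}(X)$ of the subordinated Poisson semigroup $P_t=e^{-t\sqrt A}$ is finite by Mart\'inez, Torrea and Q.~Xu \cite{MTX}, and $\sL^T_{q,p}(X)$ is finite by Q.~Xu \cite{Xu2}. In the Poisson case the quantitative problem was solved in \cite{Xu1}:
\begin{equation}\label{poisson}
\sL^P_{q,p}(X)\lesssim\max\big(p^{\frac1q},p'\big)\,\sM_q(X).
\end{equation}
The dependence on $p$ of the related scalar and Hilbert-valued constants has since been studied in \cite{XZ,Mei,LLL}, among other papers.

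For $\{T_t\}_{t>0}$ itself the dependence on $X$ was much less clear. Hyt\"onen and Naor \cite{HN} proved $\sL^{\mathbb H}_{q,q}(X)\lesssim\sqrt d\,\sM_q(X)$ for the heat semigroup $\{\mathbb H_t\}_{t>0}$ on $\R^d$, as a tool for affine approximation of Lipschitz maps. Xu asked whether \eqref{poisson} holds for $\mathbb H$ with a constant independent of $d$ \cite[Problem 1.8(i)]{Xu1}. For general semigroups, Hyt\"onen and Lappas \cite{HL} obtained bounds that are polynomial in $\sM_q(X)$. The estimate in \cite{Xu1} has the form $\beta^{-3}\sM_q(X)$, where $\beta$ is an angle of analyticity. With the best possible angle, found below, it gives $\sM_q(X)^{3q+1}$. The lower bound furnished by \cite{XZ} is linear. Our first two theorems close this gap.

\begin{thm}\label{upper}
Let $X$ be of martingale cotype $q$. For every symmetric diffusion semigroup,
$$\sA_q^T(X)\le\big(8\sM_q(X)\big)^q\qquad\text{and}\qquad\sL^T_{q,p}(X)\lesssim_{p,q}\sM_q(X)^q.$$
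\end{thm}

The next theorem is the main result. On a finite $3$-regular graph we use the uniform probability measure and the continuous time simple random walk $T_t=e^{-t(\mathrm{Id}-S)}$, where $S$ averages over the three neighbours.

\begin{thm}\label{lower}
Let $n$ be a sufficiently large integer. Let $V$ be the vertex set of a finite $3$-regular graph whose girth is sufficiently large in terms of $n$. There is a norm on $X=\mathbb C^V$ with the following properties, where $c>0$ is an absolute constant.
\begin{enumerate}
\item[(i)] For all $a,b\in X$,
$$\frac{\|a+b\|_X^2+\|a-b\|_X^2}{2}\ge\|a\|_X^2+\frac cn\|b\|_X^2,$$
and $\sM_q(X)\lesssim_q n^{1/q}$ for every $q\ge2$.
\item[(ii)] The function $f:V\to X$ given by $f(x)=\delta_x$ satisfies, at every $x\in V$,
$$\|f(x)\|_X\lesssim1\qquad\text{and}\qquad\int_{n^2/2}^{n^2}\|t\partial T_tf(x)\|_X\,\frac{dt}t\gtrsim n.$$
\end{enumerate}
\end{thm}

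\begin{corollary}\label{optimal}
There are a symmetric diffusion semigroup on a probability space and finite dimensional spaces $X_n$ such that, for all $p$ and $q$,
$$\sM_q(X_n)^q\approx_q n,\qquad \sA_q^T(X_n)\approx_q n,\qquad \sL^T_{q,p}(X_n)\approx_{p,q}n.$$
Thus the exponent $q$ is optimal in both estimates of Theorem \ref{upper}. In particular, \eqref{poisson} does not extend to general symmetric diffusion semigroups for any $p$ and $q$.
\end{corollary}

\begin{proof}
Finite $3$-regular graphs of arbitrarily large girth exist \cite{ES}. Choose one for each large $n$ and let $X_n$ be the space of Theorem \ref{lower}. Take the disjoint union of these graphs, with positive weights of sum $1$. By (ii) and H\"older's inequality, $\sL^T_{q,p}(X_n)\gtrsim n$ and $\sA_q^T(X_n)\gtrsim n$. By Theorem \ref{upper} and (i), both are at most a constant multiple of $\sM_q(X_n)^q\lesssim_q n$.
\end{proof}

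\begin{rem}
The proof of Theorem \ref{upper} shows that $\|T_z\|\le2$ on $L_q(\Omega;X)$ in a sector of angle $\gtrsim_q\sM_q(X)^{-q}$. By Cauchy's formula and Corollary \ref{optimal}, this order of the angle in Pisier's theorem cannot be improved.
\end{rem}

The classical spaces suggest a smaller exponent. For $1<s\le2$, the space $L_s$ satisfies the inequality in (i) with $s-1$ in place of $c/n$ \cite{BCL}. Yet every symmetric diffusion semigroup is contractive on $L_s$ in a sector of angle $\approx\sqrt{s-1}$ \cite{LP}. This square root is the truth for all Banach spaces when the semigroup commutes with a transitive abelian group of translations.

\begin{thm}\label{abelian}
\begin{enumerate}
\item[(i)] Let $\{T_t\}_{t>0}$ be given by a continuous convolution semigroup of symmetric probability measures on a second countable locally compact abelian group. If $X$ is of martingale cotype $q$, then
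$$\sA^T_q(X)+\sL^T_{q,q}(X)\lesssim_q\sM_q(X)^{q/2}.$$
\item[(ii)] For the heat semigroup on $\R^d$ and $X=L_{1+1/d}(\R^d)$, we have $\sM_q(X)\lesssim_qd^{1/q}$ and $\sL^{\mathbb H}_{q,p}(X)\gtrsim\sqrt d$ for all $p$ and $q$.
\end{enumerate}
\end{thm}

So the exponent $q/2$ in the bound for $\sL^T_{q,q}(X)$ is optimal. The answer to \cite[Problem 1.8(i)]{Xu1} is negative for every $q>2$ and every $p$, and it is positive for $p=q=2$. We do not optimize the dependence on $p$ and $q$, and we prove Theorem \ref{abelian}(i) only for $p=q$.

The upper bounds start from the consequence of Rota's dilation used in \cite{HN,Xu2}, and from the interpolation argument for $\ell_q$-analyticity in \cite{Xu1}. An absorption argument then avoids any further loss.

The construction for Theorem \ref{lower} is inspired by the uniformly bounded representations of free groups of Pytlik and Szwarc \cite{PS}. Their norms on a rooted tree change by a controlled factor when the root is moved. For the frequency needed here, that factor is of order $n$. We replace the Hilbert norm by an $L_s$ norm, with $s-1\approx1/n$, of random hashings of the tree, and the factor becomes an absolute constant. A finite graph has no global root, so we then take a maximum over local orientations, arranged so as to keep the uniform convexity.

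Theorems \ref{upper}, \ref{lower} and \ref{abelian} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4} respectively.

\section{Proof of Theorem \ref{upper}}\label{s2}

We use two classical results. The first is Rota's theorem \cite[Chapter IV]{St}. Given $\delta>0$, one can regard $L_p(\Omega)$ as the range of a conditional expectation $\widehat E$ on a larger measure space, carrying a decreasing sequence of conditional expectations $E_k$, so that
\begin{equation}\label{rota}
T_{k\delta}f=\widehat EE_kf,\qquad k\ge0.
\end{equation}

The second is extrapolation for martingale transforms; see \cite{MT} and \cite[Section 3.5]{HNVW}. Let $v_k:X\to Z$ be operators of norm at most $K$ between Banach spaces. If $(f_k)\mapsto\sum_kv_k(f_k-f_{k-1})$ has norm at most $K$ from $L_q(X)$ to $L_q(Z)$, then it has norm $\lesssim_{p,q}K$ from $L_p(X)$ to $L_p(Z)$.

One consequence is
\begin{equation}\label{twoq}
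\sM_q(X)\lesssim_q\sM_2(X)^{2/q}.
\end{equation}
Indeed, with $d_k=f_k-f_{k-1}$ we have $\sum_k\|d_k\|^q\le(2\sup_k\|f_k\|)^{q-2}\sum_k\|d_k\|^2$. It remains to apply the inequalities of H\"older and Doob, and to extrapolate from $L_2$ to $L_q$ with $Z=\ell_2(X)$.

Let $Y_p=L_p\big(\Omega;L_q(\R_+,\frac{dt}t;X)\big)$. Its norm is invariant under dilations of $t$. For $0<\theta\le1$ put
$$\Delta_\theta f=\big(T_{(1+\theta)t}f-T_tf\big)_{t>0}.$$

\begin{lemma}\label{diff}
For $0<\theta\le1$ and $t>0$,
$$\|T_{(1+\theta)t}f-T_tf\|_q\le\theta^{\frac1q}\sM_q(X)\|f\|_q,\qquad
\|\Delta_\theta f\|_{Y_p}\lesssim_{p,q}\theta^{\frac1q}\sM_q(X)\|f\|_p .$$
\end{lemma}

\begin{proof}
By \eqref{rota} with $\delta=\theta t$, we have $\sum_{k\ge0}\|T_{(k+1)\delta}f-T_{k\delta}f\|_q^q\le\sM_q(X)^q\|f\|_q^q$. There are at least $1/\theta$ indices $k$ with $k\delta\le t$. By contractivity each of them contributes at least $\|T_{t+\delta}f-T_tf\|_q^q$. This proves the first estimate.

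Now fix any $\delta>0$ and $N\ge1$, and let $k(t)=\min(\lfloor t/\delta\rfloor,N)$. Consider
$$F\longmapsto\big(E_{k(t)}F-E_{k((1+\theta)t)}F\big)_{t>0}=\sum_{k=1}^N\un_{[\frac{k\delta}{1+\theta},\,k\delta)}\otimes(E_{k-1}F-E_kF).$$
This is a martingale transform with values in $L_q(\frac{dt}t;X)$, and its coefficients have norm at most $\theta^{1/q}$. Write $t=u(1+\theta)^m$ with $1\le u<1+\theta$ and $m\in\Z$. Applying the cotype inequality for each fixed $u$, we see that the transform has norm at most $\theta^{1/q}\sM_q(X)$ on $L_q$. Extrapolate to $L_p$, take $F=f$ and apply $\widehat E$. Letting $N\to\infty$ and then $\delta\to0$, we obtain the second estimate from Fatou's lemma.
\end{proof}

\begin{lemma}\label{absorb}
Let $X$ be of martingale cotype $q$, and let $0<\gamma\le1$ and $K,K'\ge1$. Suppose that for all $0<\theta\le1$, $t>0$ and $f$,
$$\|T_{(1+\theta)t}f-T_tf\|_q\le K\theta^\gamma\|f\|_q,\qquad\|\Delta_\theta f\|_{Y_p}\le K'\theta^\gamma\|f\|_p.$$
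Then $\sA_q^T(X)\le(8K)^{1/\gamma}$ and $\sL^T_{q,p}(X)\lesssim_{p,q}K'(8K)^{\frac1\gamma-1}$.
\end{lemma}

\begin{proof}
Both constants are finite, by the results of \cite{Pi,Xu2} recalled in the introduction. Put $D_t=t\partial T_t$. Taylor's formula and the semigroup law give
\begin{equation}\label{taylor}
\theta D_t=T_{(1+\theta)t}-T_t-\int_0^\theta\frac{4(\theta-u)}{(1+u)^2}\,\big(D_{(1+u)t/2}\big)^2\,du .
\end{equation}
Hence $\sA=\sA_q^T(X)$ satisfies $\theta\sA\le K\theta^\gamma+2\theta^2\sA^2$. If $\sA\ge1/4$, the choice $\theta=1/(4\sA)$ gives $1/8\le K(4\sA)^{-\gamma}$. So in all cases $\sA\le\alpha:=(8K)^{1/\gamma}$.

It follows that $\|\partial^kT_t\|\le(k\alpha/t)^k$ on $L_q(\Omega;X)$. Summing the Taylor series at $t=|z|$, we get $\|T_z\|\le2$ for $|\arg z|\le\beta:=1/(2e\alpha)$. In this sector the analytic family
$$\mathcal T_z:(h_t)_{t>0}\longmapsto(T_{zt}h_t)_{t>0}$$
therefore has norm at most $2$ on $Y_q$.

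For $z>0$ and $1<r<\infty$, the operator $\mathcal T_z$ has norm $\lesssim_r1$ on $Y_r$. Indeed, $\|T_th\|_X\le T_t\|h\|_X$ reduces this to the scalar case. There Stein's maximal theorem gives the bound on $L_r(L_\infty)$, duality gives it on $L_r(L_1)$, and interpolation gives it on $L_r(L_q)$.

Choose $1<r<\infty$ and $0<\eta\le1$ with $\frac1p=\frac\eta q+\frac{1-\eta}r$. By Stein's interpolation theorem, $\mathcal T_z$ has norm $\lesssim_{p,q}1$ on $Y_p$ for $|\arg z|<\eta\beta$. Cauchy's formula at $z=1$ shows that $(h_t)\mapsto(D_th_t)$ has norm at most $B=C_{p,q}\,\alpha$ on $Y_p$, where we may take $C_{p,q}\ge1$. Now \eqref{taylor} yields
$$\theta\|G_q^T(f)\|_p\le K'\theta^\gamma\|f\|_p+2\theta^2B\|G_q^T(f)\|_p.$$
With $\theta=1/(4B)$ we conclude that $\|G_q^T(f)\|_p\le2K'(4B)^{1-\gamma}\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{diff}, we can apply Lemma \ref{absorb} with $\gamma=1/q$, $K=\sM_q(X)$ and $K'\approx_{p,q}\sM_q(X)$.
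\end{proof}

\section{Proof of Theorem \ref{lower}}\label{s3}

Fix a large integer $n$. Put $R=4n^2$, and define $1<r<s<2$ by their conjugate exponents
$$s'=4n,\qquad r'=8n.$$
Let $d$ be the graph distance on $V$ and $B(x,\varrho)$ the closed ball. We assume from the start that the girth exceeds $100R$. Then balls of radius at most $10R$ are trees, and any two of their points are joined by a unique geodesic, which lies in the ball. A further condition on the girth appears in Lemma \ref{families}. In this section $\|\cdot\|_\sigma$ is the $\ell_\sigma$ norm for the counting measure.

\subsection*{Random hashing}
Let $\Gamma=\Z_2*\Z_2*\Z_2$. Its Cayley graph for the three standard generators, acting on the right, is the $3$-regular tree. We write $|u|$ for the word length. In a \emph{random labelling}, each unoriented edge of our graph independently receives the label $1\in\Gamma$ with probability $1-1/n$, and a uniformly chosen generator otherwise.

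Take $n$ independent labellings. For $d(x,y)\le 10R$, let $W_k(x,y)\in\Gamma$ be the product of the labels of the $k$-th labelling along the geodesic from $x$ to $y$. The generators are involutions, so $W_k(x,y)W_k(y,z)=W_k(x,z)$ inside any ball of radius $R$. On such a ball, for $0\le k\le n$, the conditions
$$W_1(x,y)=\dots=W_k(x,y)=1$$
define a random equivalence relation. For a function $b$ supported in the ball put
$$S_k(b)=\Big(\E\sum_C\Big|\sum_{x\in C}b(x)\Big|^s\Big)^{\frac1s},$$
where $C$ runs over the equivalence classes. This is a seminorm on the functions supported in the ball, and its value does not depend on the choice of a ball containing the support. Clearly
\begin{equation}\label{Sk}
S_0(b)=\Big|\sum_xb(x)\Big|,\qquad S_k(b)\le\|b\|_1 .
\end{equation}

The next lemma says that one extra labelling allows us to multiply by slowly varying functions of the projection onto a geodesic.

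\begin{lemma}\label{mult}
Let $z_0,\dots,z_L$ be a geodesic with $L\le4R$. For $x\in B(z_0,R)$, let $j(x)$ be the largest $j$ such that $z_j$ lies on the geodesic from $z_0$ to $x$. Let $I$ be a finite set, and let $F=(F_i)_{i\in I}:\{0,\dots,L\}\to\ell_1(I)$ satisfy
$$\|F(j)\|_1\le1,\qquad\|F(j+1)-F(j)\|_1\le1/n.$$
Then for $0\le k<n$ and $b$ supported in $B(z_0,R)$,
$$\Big(\sum_{i\in I}S_k\big(F_i(j(\cdot))\,b\big)^s\Big)^{\frac1s}\lesssim S_{k+1}(b)+2^{-n}\|b\|_1 .$$
\end{lemma}

\begin{proof}
Write $W(x)=W_{k+1}(z_0,x)$. For $0\le j<L$ let $\sigma_j$ be the label of the edge $z_jz_{j+1}$ in the $(k+1)$-th labelling. Extend these labels to an i.i.d.\ sequence $(\sigma_j)_{j\in\Z}$ by using additional independent variables. Let $\E'$ be the expectation over these variables and the $(k+1)$-th labelling. We first construct a random function $\Phi:\Gamma\to\ell_1(I)$, depending only on $(\sigma_j)$, such that
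\begin{equation}\label{estimator}
\sup_{u\in\Gamma}\|\Phi(u)\|_1\lesssim1,\qquad\E'\,\Phi(W(x))=F(j(x))\quad\text{for }x\in B(z_0,R).
\end{equation}

Extend $F$ to $\Z$ so that it is constant for $j\le0$ and for $j\ge L$. Put $\widetilde F(j)=nF(j)-(n-1)F(j+1)$, so that $\|\widetilde F(j)\|_1\le2$. Let $j^*=\min\{i\ge j:\sigma_i\ne1\}$. Since $\PP(j^*=j+h)=\frac1n(1-\frac1n)^h$, a telescoping sum gives
\begin{equation}\label{deconv}
\E'\widetilde F(j^*)=F(j).
\end{equation}
Enumerate the indices with $\sigma_j\neq1$ as $\dots<j_{-1}<0\le j_0<j_1<\cdots$. Define $g_0=1$ and $g_{m+1}=g_m\sigma_{j_m}$ for $m\in\Z$. Then $(g_m)$ is a two-sided simple random walk on $\Gamma$, independent of $(j_m)$. Moreover $W_{k+1}(z_0,z_j)=g_m$, where $m$ is determined by $j_m=j^*$.

Call $m$ \emph{good} if each of $g_{m-1},g_m,g_{m+1}$ is visited exactly once by the walk. The probability $\beta$ of this event does not depend on $m$ or $n$, and it is positive by transience. If $m$ is good, then $g_{m-2},\dots,g_{m+2}$ is a geodesic, and the walk never enters the third branch at $g_{m-1}$, $g_m$ or $g_{m+1}$. For such $m$ define $h_m:\Gamma\to\R$ as follows:
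\begin{itemize}
\item $h_m(g_m)=1$;
\item $h_m=5-4\cdot2^{-l}$ at distance $l\ge1$ from $g_m$ in the third branch at $g_m$;
\item $h_m=-2+2\cdot2^{-l}$ at distance $l\ge1$ from $g_{m\pm1}$ in the third branch at $g_{m\pm1}$;
\item $h_m=0$ elsewhere.
\end{itemize}
One checks directly that $h_m$ is harmonic on $\Gamma$. It vanishes at $g_{m'}$ for all $m'\neq m$. If $h_m(u)\ne0$, then the point of the range of the walk nearest to $u$ is one of $g_{m-1},g_m,g_{m+1}$. So for a given $u$ this happens for at most three good $m$. Thus
$$\Phi(u)=\beta^{-1}\sum_{m\text{ good}}h_m(u)\,\widetilde F(j_m)$$
is harmonic, satisfies $\|\Phi(u)\|_1\le30/\beta$, and has $\Phi(g_m)=\beta^{-1}\un_{\{m\text{ good}\}}\widetilde F(j_m)$.

Let $j=j(x)$. Then $W(x)=W_{k+1}(z_0,z_j)W_{k+1}(z_j,x)$. The second factor is the position of a lazy simple random walk independent of $(\sigma_i)$. By harmonicity, $\E'\Phi(W(x))=\E'\Phi(W_{k+1}(z_0,z_j))$. By the independence of $(g_m)$ and $(j_m)$, this equals $\E'\widetilde F(j^*)$. So \eqref{estimator} follows from \eqref{deconv}.

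Next we truncate. We have $\E'2^{|W(x)|}\le(1+\frac1n)^R\le2^{6n}$, so $\PP(|W(x)|>7n)\le2^{-n}$. Let $\Phi^0(u)=\Phi(u)\un_{\{|u|\le7n\}}$. Then
$$F(j(x))=\E'\Phi^0(W(x))+\xi(x),\qquad\|\xi(x)\|_1\lesssim2^{-n}.$$
By \eqref{Sk}, $\sum_iS_k(\xi_ib)\lesssim2^{-n}\|b\|_1$.

For the main term, fix the first $k$ labellings and one of their classes $C$. Let $b(C,u)$ be the sum of $b$ over $\{x\in C:W(x)=u\}$. There are at most $3\cdot2^{7n}$ elements with $|u|\le7n$, and $(3\cdot2^{7n})^{1/s'}\lesssim1$. Hence
$$\Big\|\sum_{x\in C}b(x)\,\E'\Phi^0(W(x))\Big\|_{\ell_s(I)}\lesssim\E'\sum_{|u|\le7n}|b(C,u)|\lesssim\Big(\E'\sum_u|b(C,u)|^s\Big)^{\frac1s}.$$
Raise this to the power $s$, sum over $C$, and average over the first $k$ labellings. The right-hand side becomes $S_{k+1}(b)^s$.
\end{proof}

\subsection*{Seminorms attached to orientations}
Let $e=(v,v')$ be an oriented edge, with tail $v$ and head $v'$. Put $d(x,e)=d(x,v)$. We say that $x$ is \emph{behind} $e$ if $d(x,v)<d(x,v')$.

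A set $E$ of oriented edges is \emph{admissible} if it contains no two opposite edges and has the following property. For every vertex $z$, the edges $e\in E$ such that $z$ is behind $e$ and $d(z,e)\le3R$ all lie on one geodesic starting at $z$. An admissible set $E$ is \emph{complete at} $x$ if, for every $v\in B(x,4R)$, it contains one of the three edges at $v$ oriented away from $v$ and the other two oriented towards $v$. The model for both notions is a tree with all its edges oriented towards one end.

Let $\eta_1,\dots,\eta_n$ be independent and uniform on $\{0,\dots,n-1\}$. For $0\le k\le n$ and integers $l\ge0$ put
$$\kappa_k(l)=e^{\ii l/n}\,\PP(l+\eta_1+\dots+\eta_{n-k}\le R).$$
Then $|\kappa_k|\le1$, $\kappa_k(l)=0$ for $l>R$, and $\kappa_k(l)=e^{\ii l/n}$ for $l\le3n^2$. For $k<n$,
\begin{equation}\label{kappa}
\kappa_k(l)=\sum_{\eta=0}^{n-1}\rho(\eta)\,\kappa_{k+1}(l+\eta),\qquad\text{where }\ \rho(\eta)=\frac1ne^{-\ii\eta/n}\un_{\{0\le\eta<n\}}\quad(\eta\in\Z).
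\end{equation}
Let $P_e$ be the set of $x$ behind $e$ with $d(x,e)\le R$, and let $\chi_{e,k}(x)=\un_{P_e}(x)\kappa_k(d(x,e))$. For $E$ admissible and $a\in\mathbb C^V$ define
$$N_E(a)=\Big(\frac1{n^2}\sum_{e\in E}\sum_{k=0}^n2^{-ks}S_k(\chi_{e,k}\,a)^s\Big)^{\frac1s}.$$
This is the norm of a linear image of $a$ in an $L_s$ space. So by \cite{BCL},
\begin{equation}\label{bcl}
\frac{N_E(a+b)^2+N_E(a-b)^2}2\ge N_E(a)^2+(s-1)N_E(b)^2 .
\end{equation}
By admissibility, each vertex belongs to $P_e$ for at most $R+1$ edges $e\in E$. Also $|P_e|^{1/s'}\le(3\cdot2^R)^{1/s'}\le3\cdot2^n$. Therefore
\begin{equation}\label{crude}
\frac1{n^2}\sum_{e\in E}\|a\un_{P_e}\|_1^s\lesssim2^{ns}\|a\|_s^s .
\end{equation}
Together with \eqref{Sk}, these facts give
\begin{equation}\label{basic}
N_E(\delta_x)\lesssim1,\qquad N_E(a)\le D\|a\|_s,
\end{equation}
where $D\ge1$ is an absolute multiple of $2^n$.

\begin{lemma}\label{compare}
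Let $E$ and $E'$ be admissible, and suppose that $E'$ is complete at every point of the support of $a$. Then
$$N_E(a)\lesssim N_{E'}(a)+\|a\|_s .$$
\end{lemma}

\begin{proof}
The edges of $E\cap E'$ contribute at most $N_{E'}(a)^s$ to $N_E(a)^s$. The terms with $k=n$ contribute $\lesssim\|a\|_s^s$, by \eqref{Sk} and \eqref{crude}. So it suffices to treat $k<n$ and the set $E_0$ of edges $e\in E\setminus E'$ for which $P_e$ meets the support of $a$.

Let $e=(v_0,v_{-1})\in E_0$. By completeness, $(v_{-1},v_0)\in E'$. Following the outgoing edges of $E'$, we obtain a geodesic $v_{-1},v_0,\dots,v_{3R+1}$ with $e_m=(v_m,v_{m+1})\in E'$ for $0\le m\le3R$. We call $e_m$ the $m$-th \emph{successor} of $e$. For $y\in P_{e_m}$, let $j_m(y)$ be the length of the common initial part of the geodesics from $v_m$ to $y$ and from $v_m$ to $v_{-1}$. We claim that
\begin{equation}\label{reflect}
\chi_{e,k}=\sum_{m=0}^{3R}\psi_{e,m},\qquad\text{where }\ \psi_{e,m}=\un_{\{j_m\le m\}}\,\rho(2j_m-m)\,\chi_{e_m,k+1}.
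\end{equation}

A point $y\in P_{e_m}$ has $j_m(y)\le m$ exactly when it is behind $e$. So both sides vanish unless $y$ is behind $e$ and within distance $R$ of the path. For such $y$, let $v_u$ be the nearest vertex of the path and $l=d(y,v_u)$. Then $u\ge0$ and $d(y,e)=u+l$. The point $y$ is behind $e_m$ exactly when $m\ge u$, and then $d(y,e_m)=m-u+l$. Moreover $j_m(y)=m-u$ if $y\in P_{e_m}$. With $\eta=m-2u$ we get
$$\psi_{e,m}(y)=\rho(\eta)\,\kappa_{k+1}(d(y,e)+\eta)\quad\text{if }0\le\eta<n,\qquad\psi_{e,m}(y)=0\quad\text{otherwise}.$$
In particular every $\psi_{e,m}$ is supported in $P_e$. If $y\in P_e$, then $u\le2u+\eta\le3R$ for all $0\le\eta<n$, so all these values of $\eta$ occur. Thus \eqref{reflect} follows from \eqref{kappa}.

Since $(3R+1)^{s-1}\lesssim1$, we deduce that
\begin{equation}\label{split}
S_k(\chi_{e,k}\,a)^s\lesssim\sum_{m=0}^{3R}S_k(\psi_{e,m}\,a)^s .
\end{equation}

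Now fix $e'\in E'$, with tail $z$. Suppose that $e'$ is the $m$-th successor of some $e\in E_0$. Then $z$ is behind $e$ and $d(z,e)=m\le3R$. As $E$ is admissible, all these edges $e$ lie on one geodesic of length at most $3R+1$ starting at $z$. In particular they have distinct values of $m$; let $I$ be the set of these values. Let $j(\cdot)$ be associated with this geodesic as in Lemma \ref{mult}. Then
$$\psi_{e,m}=F_m(j(\cdot))\,\chi_{e',k+1},\qquad F_m(j)=\un_{\{j\le m\}}\,\rho(2j-m),\quad m\in I.$$
We have $\|F(j)\|_1\le1$ and
$$\|F(j+1)-F(j)\|_1\le\frac1n+\sum_{\eta\in\Z}|\rho(\eta+2)-\rho(\eta)|\le\frac7n.$$
Lemma \ref{mult}, applied to $F/7$, gives
$$\sum_{(e,m):\ e_m=e'}S_k(\psi_{e,m}\,a)^s\lesssim S_{k+1}(\chi_{e',k+1}\,a)^s+2^{-ns}\|a\un_{P_{e'}}\|_1^s .$$
Multiply by $n^{-2}2^{-ks}$ and sum over $e'\in E'$ and $k<n$. In view of \eqref{split} and \eqref{crude}, the remaining part of $N_E(a)^s$ is $\lesssim N_{E'}(a)^s+\|a\|_s^s$.
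\end{proof}

\subsection*{The norm}
No admissible set is complete at every vertex, since a finite $3$-regular graph has more edges than vertices. We use instead admissible sets that can be completed many times, wherever we wish.

\begin{lemma}\label{families}
Let $K\ge1$ and suppose that the girth exceeds $100\cdot3^KR$. There are families $\mathcal C_0,\dots,\mathcal C_K$ of pairs $(E,J)$, where $E$ is admissible and complete at each point of $J\subset V$, with the following properties.
\begin{enumerate}
\item[(a)] $(\emptyset,\emptyset)\in\mathcal C_K$.
\item[(b)] If $k\ge1$, $(E,J)\in\mathcal C_k$ and $x\in V$, then $(E',J\cup\{x\})\in\mathcal C_{k-1}$ for some $E'\supset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_k=10\cdot3^kR$. For each vertex $o$ fix a vertex $o^*$ at distance $L_K$ from $o$. A \emph{patch} is a ball $B(o,\varrho)$ with $\varrho<L_K$, all of whose edges are oriented towards $o^*$. Let $\mathcal C_k$ consist of the pairs $(E,J)$ of the following form. The set $E$ consists of the oriented edges of a family of patches of radii at most $L_K-L_k$, at mutual distances at least $L_k$. For every $x\in J$, the ball $B(x,5R)$ is contained in one of these patches.

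A vertex $z$ is within distance $3R$ of at most one of the patches, say $B(o,\varrho)$. By the assumption on the girth, distances in $B(o,2L_K)$ are those of a tree. So the edges of this patch which have $z$ behind them lie on the geodesic from $z$ to $o^*$. Hence $E$ is admissible. Completeness at the points of $J$ and property (a) are clear.

To prove (b), suppose first that $x$ is at distance at least $L_{k-1}+5R$ from all the patches. Then add the patch $B(x,5R)$. Otherwise, take a patch at distance less than $L_{k-1}+5R$ from $x$ and increase its radius by $2L_{k-1}$. Since $2L_{k-1}\ge L_{k-1}+10R$, it now contains $B(x,5R)$. As $L_k-2L_{k-1}=L_{k-1}$, in both cases we obtain an element of $\mathcal C_{k-1}$.
\end{proof}

Choose $0<\varepsilon<1$ with $D\varepsilon^{1-r/s}\le1$. Let $K\ge2\varepsilon^{-2}$ be an integer depending only on $n$; it will be fixed in the next proof. Assume that the girth exceeds $100\cdot3^KR$. Define
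$$Q_{E,J}(a)=N_E(a)^2+\|a\un_J\|_2^2+\|a\|_r^2$$
and
$$\|a\|_X^2=U(a)=\max\Big\{\frac kK\,Q_{E,J}(a):\ 0\le k\le K,\ (E,J)\in\mathcal C_k\Big\}.$$
Then $\|\cdot\|_X$ is a maximum of seminorms, and $\|a\|_X\ge\|a\|_r$ by (a). So it is a norm. By \eqref{basic}, $\|\delta_x\|_X\lesssim1$.

The second term of $Q_{E,J}$ will force a maximizing set $E$ to be complete wherever $a$ is large. The third term is very convex in the directions where $a$ is small.

\begin{lemma}\label{convex}
There is an absolute constant $c>0$ such that, if $K$ is large enough in terms of $n$, the function $t\mapsto U(a+tb)-\frac cnU(b)\,t^2$ is convex on $\R$ for all $a,b\in X$.
\end{lemma}

\begin{proof}
A continuous function whose lower symmetric second derivative is everywhere nonnegative is convex. So it suffices to show that
\begin{equation}\label{second}
\liminf_{t\to0}\frac1{t^2}\Big(\frac{U(a+tb)+U(a-tb)}2-U(a)\Big)\ge\frac cnU(b)
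\end{equation}
for all $a$ and $b$. This is obvious for $a=0$. By homogeneity we may assume $\|a\|_r=1$. Put
$$H=\{x:|a(x)|>\varepsilon\},\qquad\omega(b)=\sum_{x:\,b(x)\neq0}|a(x)|^{r-2}|b(x)|^2\in[0,\infty].$$
Note that $|H|\le\varepsilon^{-2}$ and $\omega(a)=1$.

\emph{Step 1.} We show that if an admissible set $E$ is complete at each point of $H$, then
\begin{equation}\label{key}
Q_{E'',J''}(b)\lesssim N_E(b)^2+\omega(b)
\end{equation}
for all admissible $E''$, all $J''\subset V$ and all $b$. By H\"older's inequality, $\|b\|_r^2\le\omega(b)$ and
$$\|b\un_{H^c}\|_s^2\le\omega(b)\Big(\sum_{x\notin H}|a(x)|^{\frac{(2-r)s}{2-s}}\Big)^{\frac{2-s}s}\le\varepsilon^{2(1-\frac rs)}\omega(b).$$
By \eqref{basic} and the choice of $\varepsilon$, both $N_{E''}(b\un_{H^c})$ and $N_E(b\un_{H^c})$ are at most $\omega(b)^{1/2}$. Lemma \ref{compare}, applied to $b\un_H$, now gives
$$N_{E''}(b)\lesssim N_E(b\un_H)+\omega(b)^{\frac12}\lesssim N_E(b)+\omega(b)^{\frac12}.$$
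Since $\|b\|_2\le\|b\|_r$, this proves \eqref{key}.

\emph{Step 2.} Let $k$ and $(E,J)\in\mathcal C_k$ attain the maximum defining $U(a)$. We show that $k\gtrsim K$ and $J\supset H$.

By Lemma \ref{families} there is a pair $(E^0,H)\in\mathcal C_{K-|H|}$, and $K-|H|\ge K/2$. By \eqref{key} with $b=a$,
$$Q_{E,J}(a)\lesssim Q_{E^0,H}(a)\le2U(a)=\frac{2k}KQ_{E,J}(a).$$
Hence $k\ge c_0K$ for an absolute constant $c_0>0$. We now fix $K\ge2\varepsilon^{-2}$ so that $c_0K-1\ge3D^2\varepsilon^{-2}$.

Let $x\notin J$. By Lemma \ref{families}(b) and maximality,
$$(k-1)\big(Q_{E,J}(a)+|a(x)|^2\big)\le k\,Q_{E,J}(a).$$
Since $Q_{E,J}(a)\le3D^2$, we get $|a(x)|^2\le3D^2/(k-1)\le\varepsilon^2$. Thus $J\supset H$, and \eqref{key} yields
\begin{equation}\label{Ub}
U(b)\lesssim N_E(b)^2+\omega(b).
\end{equation}

\emph{Step 3.} We have $U\ge\frac kKQ_{E,J}$ everywhere, with equality at $a$. So the left-hand side of \eqref{second} is at least $c_0$ times the corresponding quantity for $Q_{E,J}$. The first term of $Q_{E,J}$ contributes at least $(s-1)N_E(b)^2$, by \eqref{bcl}. The second term is convex. For the third, the convexity of $y\mapsto y^{2/r}$ gives
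$$\frac{\|a+tb\|_r^2+\|a-tb\|_r^2}2-1\ge\frac2r\sum_x\Big(\frac{|a(x)+tb(x)|^r+|a(x)-tb(x)|^r}2-|a(x)|^r\Big).$$
The Hessian of $z\mapsto|z|^r$ on $\mathbb C\setminus\{0\}$ is at least $r(r-1)|z|^{r-2}$, and $|t|^r/t^2\to\infty$ as $t\to0$. So the third term contributes at least $(r-1)\omega(b)$, also when $\omega(b)=\infty$. Since $s-1\ge r-1\ge1/(8n)$, inequality \eqref{second} follows from \eqref{Ub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(i) The first inequality is immediate from Lemma \ref{convex}. That lemma also gives
$$U(a+b)\ge U(a)+U'(a;b)+\frac cnU(b),$$
where $U'(a;b)$ is the one-sided directional derivative. This derivative is convex in $b$ and vanishes at $b=0$. By Jensen's inequality, every $X$-valued martingale satisfies
$$\E U(f_k)\ge\E U(f_{k-1})+\frac cn\,\E U(f_k-f_{k-1}).$$
Summing over $k$ gives $\sM_2(X)^2\le n/c$. By \eqref{twoq}, $\sM_q(X)\lesssim_qn^{1/q}$.

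(ii) We already know that $\|\delta_x\|_X\lesssim1$. Fix $x\in V$ and choose $(E,\{x\})\in\mathcal C_{K-1}$. Following the outgoing edges of $E$, we obtain a geodesic $x=v_0,v_1,\dots,v_R$ with $e_m=(v_m,v_{m+1})\in E$. Define a linear functional on $X$ by
$$\varphi(a)=\frac1{n^2}\sum_{m=0}^{n^2-1}e^{-\ii m/n}\sum_y\chi_{e_m,0}(y)\,a(y).$$
By \eqref{Sk} and H\"older's inequality, $|\varphi(a)|\le N_E(a)\le2\|a\|_X$. Also $|\varphi(\delta_y)|\le1$ for all $y$.

Suppose that $d(x,y)\le2n^2$. Let $u(y)$ be the largest $u$ such that $v_u$ lies on the geodesic from $x$ to $y$, and put $h(y)=d(x,y)-2u(y)$. For $m<n^2$, the point $y$ is behind $e_m$ exactly when $m\ge u(y)$. In that case $d(y,e_m)=m+h(y)\le3n^2$. Therefore
\begin{equation}\label{phi}
\varphi(\delta_y)=\Big(1-\frac{u(y)}{n^2}\Big)_+\,e^{\ii h(y)/n}.
\end{equation}

We have $T_tf(x)=\E\,\delta_{y_t}$, where $y_t$ is the random walk started at $x$. Lift this walk to the universal covering tree and prolong the lift of $(v_m)$ to an infinite ray. Then $u$ and $h$ are defined on the whole tree. Along the lifted walk $\tilde y_t$, the function $h$ jumps by $+1$ at rate $2/3$ and by $-1$ at rate $1/3$. So
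$$\E\,e^{\ii h(\tilde y_t)/n}=e^{-\lambda t},\qquad\lambda=1-\tfrac23e^{\ii/n}-\tfrac13e^{-\ii/n}.$$
By spherical symmetry $\PP(u(\tilde y_t)\ge m)\le2^{-m}$, so $\E\,u(\tilde y_t)\le1$. For $t\le n^2$, Chebyshev's inequality shows that the walk makes more than $2n^2$ jumps with probability at most $n^{-2}$. By \eqref{phi},
\begin{equation}\label{wave}
\varphi(T_tf(x))=e^{-\lambda t}+O(n^{-2}),\qquad0\le t\le n^2.
\end{equation}
Now $0\le\operatorname{Re}\lambda\le1/(2n^2)$, and $n\lambda\to-\ii/3$ as $n\to\infty$. Hence, for large $n$,
$$\int_t^{t+n}\|\partial T_\tau f(x)\|_X\,d\tau\ge\|T_{t+n}f(x)-T_tf(x)\|_X\gtrsim1,\qquad 0\le t\le n^2-n.$$
The interval $[n^2/2,n^2]$ contains $\lfloor n/2\rfloor$ nonoverlapping intervals of length $n$. This proves (ii).
\end{proof}

\begin{rem}
Higher derivatives can be treated in the same way. For $k\ge1$, the optimal order of the constant for the $g$-function built on $t^k\partial^kT_t$ is $\sM_q(X)^{kq}$. The upper bound follows from the identity $t^k\partial^kT_t=k^k(D_{t/k})^k$ and the bound $B$ in the proof of Lemma \ref{absorb}. The lower bound follows by taking $k$-th differences of step $n$ in \eqref{wave}.
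\end{rem}

\section{Proof of Theorem \ref{abelian}}\label{s4}

In Lemma \ref{diff}, each scale supplies about $1/\theta$ martingale differences that detect a relative change $\theta$ of the time. On an abelian group one can find about $1/\theta^2$ of them. We use the standard fact that the majority of $N$ signs has correlation of order $N^{-1/2}$ with each sign.

\begin{lemma}\label{majority}
Under the assumptions of Theorem \ref{abelian}(i), for $0<\theta\le1$ and $t>0$,
$$\sum_{j\ge0}\big\|T_{(1+\theta)2^{-j}t}f-T_{2^{-j}t}f\big\|_q^q\le6\theta^2\big(2\sM_q(X)\big)^q\|f\|_q^q .$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the group and write $T_tf=\mu_t*f$. For odd $N$ and $u$ uniform in $\{\pm1\}^N$, put
$$c_N=\E\big[u_1\operatorname{sgn}(u_1+\dots+u_N)\big]=\frac1N\,\E|u_1+\dots+u_N|.$$
Then $c_1=1$, and $(2N)^{-1/2}\le c_N\le N^{-1/2}$ by Khintchine's inequality. Let $N$ be the largest odd integer with $c_N\ge\theta$. Since $c_{N+2}<\theta$, we have $3N\ge N+2>1/(2\theta^2)$.

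Fix $J\ge0$. For $0\le j\le J$ put $t_j=2^{-j}t$ and $m_j=\theta t_j/c_N\le t_j$. On an auxiliary probability space $\Xi$, take independent $\Omega$-valued variables $Z_{j,u}$, $u\in\{\pm1\}^N$, with law $\mu_{m_j2^{-N}}$. For $\epsilon\in\{\pm1\}^N$ and $1\le k\le N$ set
$$Z_j(\epsilon)=\sum_{u:\,\langle u,\epsilon\rangle>0}Z_{j,u},\qquad Z_j^k=\sum_{u:\,u_k=1}Z_{j,u}.$$
The variable $Z_j(\epsilon)$ has law $\mu_{m_j/2}$. The symmetric difference of the two sets of summation has density $(1-c_N\epsilon_k)/2$. As the measures are symmetric, $Z_j(\epsilon)-Z_j^k$ has law $\mu_{m_j(1-c_N\epsilon_k)/2}$.

Consider
$$F(\epsilon^0,\dots,\epsilon^J)=f\Big(\cdot+\sum_{j=0}^JZ_j(\epsilon^j)\Big)\in L_q(\Omega\times\Xi;X).$$
Each value of $F$ has norm $\|f\|_q$. Reveal the signs $\epsilon_k^j$ one at a time, in the lexicographic order of $(j,k)$, and let $d_{j,k}$ be the resulting martingale differences. By Fubini's theorem,
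\begin{equation}\label{cot}
\sum_{j,k}\E\|d_{j,k}\|_{L_q(\Omega\times\Xi;X)}^q\le\sM_q(X)^q\|f\|_q^q .
\end{equation}

Fix $(j,k)$ and the signs revealed before $\epsilon_k^j$. Define a contraction $\Pi$ from $L_q(\Omega\times\Xi;X)$ to $L_q(\Omega;X)$ by translating by $-\sum_{i<j}Z_i(\epsilon^i)-Z_j^k$ and then integrating over $\Xi$. Let
$$\tau_j=\frac{m_j(1-c_N)}2+\sum_{j<i\le J}\frac{m_i}2\le m_j\le t_j.$$
Whatever the later signs are, $\Pi F=T_{\tau_j}f$ if $\epsilon_k^j=1$, and $\Pi F=T_{\tau_j+\theta t_j}f$ if $\epsilon_k^j=-1$. Hence
$$2\|d_{j,k}\|_{L_q(\Omega\times\Xi;X)}\ge\|T_{\tau_j+\theta t_j}f-T_{\tau_j}f\|_q\ge\|T_{(1+\theta)t_j}f-T_{t_j}f\|_q .$$
Insert this in \eqref{cot}, use $N\ge1/(6\theta^2)$, and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
(i) We apply Lemma \ref{absorb} with $p=q$, $\gamma=2/q$ and $K=K'=6\sM_q(X)$. Its first hypothesis is the term $j=0$ of Lemma \ref{majority}. For the second, integrate Lemma \ref{majority} against $dt/t$ over $[2^m,2^{m+1}]$ and let $m\to\infty$.

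(ii) Let $s=1+1/d$ and $X=L_s(\R^d)$. By \cite{BCL} and the argument used for Theorem \ref{lower}(i), $\sM_2(X)^2\le d$. So $\sM_q(X)\lesssim_qd^{1/q}$ by \eqref{twoq}.

Let $h_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. For $\varrho>0$ define $f_\varrho:\R^d\to X$ by $f_\varrho(x)=\un_{\{|x|\le\varrho\}}h_1(x+\cdot)$. As $\varrho\to\infty$,
$$\big\|\partial\mathbb H_tf_\varrho(x)-\partial_th_{1+t}(x+\cdot)\big\|_X\le\|h_1\|_s\int_{|y|>\sqrt\varrho}|\partial_th_t(y)|\,dy\longrightarrow0,$$
uniformly for $1\le t\le2$ and $|x|\le\varrho-\sqrt\varrho$. Therefore
$$\sL^{\mathbb H}_{q,p}(X)\ge\frac1{\|h_1\|_s}\Big(\int_1^2\|t\,\partial_th_{1+t}\|_s^q\,\frac{dt}t\Big)^{\frac1q}.$$
We have $\tau\partial_\tau h_\tau=\big(\frac{|x|^2}{4\tau}-\frac d2\big)h_\tau$. Under the probability density $h_\tau^s/\|h_\tau\|_s^s$, the variable $|x|^2/4\tau$ has the law of $\chi_d^2/(2s)$, where $\chi_d^2$ is a chi-square variable with $d$ degrees of freedom. Its $L_1$ distance to any constant is $\gtrsim\sqrt d$. So for $2\le\tau\le3$,
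$$\|\partial_\tau h_\tau\|_s\gtrsim\sqrt d\,\|h_\tau\|_s=\sqrt d\,\tau^{-\frac d{2(d+1)}}\|h_1\|_s\gtrsim\sqrt d\,\|h_1\|_s.$$
This gives $\sL^{\mathbb H}_{q,p}(X)\gtrsim\sqrt d$.
\end{proof}

\end{document}
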